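\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\title[Sharp thresholds for the log-perturbed problem]{Sharp thresholds for the log-perturbed Br\'ezis-Nirenberg problem on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
\Delta_{\bn}u+\la u+|u|^{p-1}u+\theta u\ln u^2=0\quad\text{in }\bn
\]
for all $N\ge2$, $p>1$ and $\theta\neq0$. For $\theta>0$, a single number $\la_*$, given by a min-max formula, separates existence from non-existence of positive energy solutions. It is finite exactly when $p$ is supercritical or $(N,p)=(3,5)$. In the latter case there is no such solution below $\la_*$, at least one at $\la_*$, and at least two above $\la_*$. For $\theta<0$, we show that zero is the only energy solution, with no assumption on sign or symmetry. We also find the exact range of $\la$ in which positive solutions exist when nothing is prescribed at infinity.
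\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The purpose of this article is to decide for which parameters the equation
\begin{equation}\label{LSE}
\Delta_{\bn}u+\la u+|u|^{p-1}u+\theta u\ln u^2=0\quad\text{in }\bn
\end{equation}
has solutions of finite energy. Here $\bn$ is the hyperbolic $N$-space, and
\[
N\ge2,\qquad 1<p<\infty,\qquad \la\in\R,\qquad\theta\neq0.
\]
We put $2^\star=\frac{2N}{N-2}$, with $2^\star=\infty$ if $N=2$. The main theorem of Ghosh, Joseph and Karmakar \cite[Theorem 1.2]{GJK} concerns $N\ge4$ and $p\le2^\star-1$. It says that, whatever the value of $\la$, there is a positive $H^1$-solution if $\theta>0$ and none if $\theta<0$. We remove the restrictions on $N$ and $p$, and in the second half also the restriction on the sign of $u$. The answer then does depend on $\la$.

Let $\la_1=\frac{(N-1)^2}{4}$, and let $\mathcal H^1(\bn)\supsetneq H^1(\bn)$ be the completion of $C_c^\infty(\bn)$ in the norm $\|u\|_{\la_1}=(\|\nabla_{\bn} u\|_2^2-\la_1\|u\|_2^2)^{1/2}$.

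\begin{Def}
A \emph{solution} of \eqref{LSE} is a weak solution $u\in H^1_{\rm loc}(\bn)$, assumed locally bounded if $p>2^\star-1$. It is \emph{decaying} if $u(x)\to0$ as $d(0,x)\to\infty$. It is an \emph{energy solution} if $u\in\mathcal H^1(\bn)$ and, in case $p>2^\star-1$, also $u\in L^\infty(\bn)$.
\end{Def}

The Joseph-Lundgren exponent is $p_{JL}=\infty$ for $N\le10$ and $p_{JL}=1+\frac{4}{N-4-2\sqrt{N-1}}$ for $N\ge11$. We prove two theorems.

\begin{Th}\label{main}
Let $N\ge2$, $p>1$ and $\theta>0$. There is $\la_*=\la_*(N,p,\theta)\in[-\infty,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] Equation \eqref{LSE} has a positive energy solution if $\la>\la_*$, and none if $\la<\la_*$. Every such solution lies in $H^1(\bn)$, and is radial and strictly decreasing about some point.
\item[(b)] $\la_*$ is finite if and only if $p>2^\star-1$ or $(N,p)=(3,5)$.
\item[(c)] If $\la_*$ is finite and $p<p_{JL}$, there is a positive energy solution for $\la=\la_*$.
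\item[(d)] Let $(N,p)=(3,5)$. Then
\begin{equation}\label{bounds3}
0<\la_*-1+\tfrac\theta2\ln\theta<2\sqrt\theta+5\theta,
\end{equation}
and for every $\la>\la_*$ there are at least two positive energy solutions with different maxima.
\item[(e)] Let $N=3$ and $\la>\la_*(3,5,\theta)$. For all $p<5$ close enough to $5$, there are at least three positive energy solutions with different maxima.
\end{itemize}
\end{Th}

The threshold is given by formula \eqref{minmax} below. Whenever it is finite, Lemmas \ref{upper} and \ref{lower} give $\la_*=-\frac{2}{p-1}\theta\ln\theta+O(\theta)$ as $\theta\to\infty$.

\begin{Th}\label{main2}
Let $N\ge2$, $p>1$, $\la\in\R$ and $\theta<0$.
\begin{itemize}
\item[(a)] The only energy solution of \eqref{LSE}, and the only decaying solution in $L^2(\bn)$, is $u\equiv0$. On the other hand, there are nontrivial decaying solutions which lie in $L^q(\bn)$ for all $q>2$.
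\item[(b)] Every positive solution satisfies $\inf_{\bn}u>0$. A positive solution exists if and only if
\[
\la\le\frac{2|\theta|}{p-1}\Big(\ln\frac{2|\theta|}{p-1}-1\Big).
\]
\end{itemize}
\end{Th}

Let us place these statements among earlier results. The subject begins with Br\'ezis and Nirenberg \cite{BN}, who also discovered the special role of dimension three. The logarithmic perturbation on bounded Euclidean domains was treated by Deng, He, Pan and Zhong \cite{DHPZ}. On $\R^N$ with $p$ subcritical, Yan and You \cite{YY} recently proved uniqueness of the ground state when the power has a small coefficient.

Parts (d) and (e) have Euclidean predecessors for $\Delta u-u+u^p+\mu u^q=0$ in $\R^3$, with $1<q<3$ and $\mu$ large. D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions for $p$ slightly below $5$, and Wei and Wu \cite{WW} found two for $p=5$; see also \cite{AIKSW}. Our multiplicity statements hold all the way down to the existence threshold of the critical problem.

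On $\bn$ with $\theta=0$, Mancini and Sandeep \cite{MS} proved that positive energy solutions are unique up to isometries when $N\ge3$ and $p\le2^\star-1$, and that there are none when $(N,p)=(3,5)$. Theorem \ref{main} shows that in dimension three both facts fail for every $\theta>0$, once $\la$ is large. A sublinear absorption term in place of the logarithm is considered in \cite{MM1}. For $\theta=0$ and $\la>\la_1$, Manna and Manna \cite{MM2} exclude sign-changing $H^1$-solutions under a symmetry assumption. For $\theta<0$, the results of \cite{GJK} exclude positive solutions which lie in $\mathcal H^1(\bn)$ or are comparable to a decaying exponential, for $N\geq2$ and $p\le2^\star-1$. Theorem \ref{main2} contains these results.

Existence for $p<2^\star-1$ is essentially contained in \cite[Section 4]{GJK}. We reprove it because (e) needs a more precise form. Existence for $p=2^\star-1$, $N\ge4$ is quoted from \cite{GJK}. We do not claim that our solutions minimize the energy on the Nehari set. We leave open the single value $\la=\la_*$ when $p\ge p_{JL}$, and uniqueness for $N\ge4$, $p\le2^\star-1$.

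\medskip

The article is organized as follows. Section \ref{prelim} reduces the case $\theta>0$ to an ODE, which we treat by shooting, in the manner of Berestycki, Lions and Peletier \cite{BLP}. Section \ref{threshold} contains the main step: the set of $\la$ for which a solution exists is a half-line. The usual sub- and supersolution method does not show this, since decaying solutions are unstable. We order functions by their logarithmic derivatives instead. In that order a solution for one value of $\la$ is a barrier for all larger values, and no compactness or growth restriction is needed. Theorem \ref{main} is completed in Section \ref{existence}.

Theorem \ref{main2} is proved in Section \ref{nonexistence}. For (a) we adapt Kato's method for excluding embedded eigenvalues \cite{Kato}. The potential $\theta\ln u^2$ does not decay and is infinite on the nodal set, so it cannot be treated as a perturbation. We build the primitive of the nonlinearity into Kato's functional, and the logarithm then contributes with a favourable sign. A similar use of the primitive occurs in unique continuation for sublinear equations \cite{SW,Ru}. Two computations are deferred to the Appendix.

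\section{Preliminaries}\label{prelim}

\subsection{Notations}
We write $\rho=d(0,x)$, denote geodesic balls by $B_r(x)$, and drop the subscript from $\Delta_{\bn}$ and $\nabla_{\bn}$. In polar coordinates,
\[
\Delta=\partial_\rho^2+(N-1)\coth\rho\,\partial_\rho+\sinh^{-2}\rho\,\Delta_S,\qquad S=\mathbb S^{N-1}.
\]
The symbols $\lesssim,\gtrsim,\approx$ denote inequalities up to positive constants. We set $\al=p-1$ and
\[
h(t)=\la+|t|^\al+\theta\ln t^2,\qquad f(t)=th(t),\qquad F(t)=\int_0^tf=\frac{t^2}2G(t),
\]
with $f(0)=0$. Then \eqref{LSE} reads $\Delta u+f(u)=0$, and
\begin{equation}\label{hG}
G(t)=\la-\theta+\theta\ln t^2+\tfrac2{\al+2}|t|^\al,\qquad h(t)-G(t)=\theta+\tfrac{\al}{\al+2}|t|^\al.
\end{equation}

\subsection{Known results}
Besides standard elliptic theory, we use three facts.
\begin{itemize}
\item[(K1)] \cite{MS} $\mathcal H^1(\bn)$ embeds in $H^1_{\rm loc}(\bn)$, and in $L^q(\bn)$ for every finite $q\in(2,2^\star]$.
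\item[(K2)] \cite[Theorem 1.2(a)]{GJK} If $N\ge4$, $p=2^\star-1$, $\theta>0$ and $\la\in\R$, then \eqref{LSE} has a positive solution in $H^1(\bn)$.
\item[(K3)] \cite{JL,Wang}, \cite[Sections 8 and 9]{QS} Let $U_c$ solve $U''+\frac{N-1}{s}U'+U^p=0$, $U(0)=c>0$, $U'(0)=0$. If $p<2^\star-1$, then $U_c$ reaches zero with negative slope. If $2^\star-1<p<p_{JL}$, then $U_c>0$ on $[0,\infty)$, and $U_c-U_{c'}$ changes sign infinitely often for $c\ne c'$.
\end{itemize}

\subsection{Preliminary results}

\begin{Lem}\label{reg}
Every solution is of class $C^2$, and every energy solution is decaying.
\end{Lem}

\begin{proof}
Let first $N\ge3$ and $p\le2^\star-1$. Write $-\Delta u=Vu+g$, where $V=h(u)\chi_{\{|u|>1\}}$ and $g$ is bounded. Since $|V|\lesssim|u|^{4/(N-2)}$, the Br\'ezis-Kato iteration \cite{BK} gives $u\in L^q_{\rm loc}$ for all $q<\infty$. If $u\in\mathcal H^1$, then by (K1) the norms $\|V\|_{L^{N/2}(B_2(x))}$ and $\|u\|_{L^{2^\star}(B_2(x))}$ tend to zero as $d(0,x)\to\infty$. The resulting bound in $L^q(B_1(x))$ is therefore uniform in $x$. The same conclusions hold for $N=2$ by the Sobolev embedding and (K1), and for $p>2^\star-1$ by definition.

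As $f$ is locally H\"older continuous, $W^{2,q}$ and Schauder estimates give $u\in C^2$. For an energy solution they also give $|\nabla u|\in L^\infty(\bn)$. A Lipschitz function in $L^q(\bn)$ with $q<\infty$ tends to zero at infinity.
\end{proof}

The next lemma is the moving plane argument of Li and Ni \cite{LN}, with hyperbolic reflections as in \cite{KP,MM1}.

\begin{Lem}\label{sym}
Let $\theta>0$. Every positive decaying solution is radial and strictly decreasing about some point.
\end{Lem}

\begin{proof}
We may assume that $u$ is maximal at $0$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=0$. Let $T_t$ be the totally geodesic hypersurface orthogonal to $\gamma$ at $\gamma(t)$, and let $\Sigma_t=\bigcup_{s>t}T_s$. Denote by $u_t$ the reflection of $u$ in $T_t$, and put $w_t=u-u_t$ on $\overline{\Sigma_t}$. Fix $\epsilon>0$ such that $f$ is strictly decreasing on $(0,\epsilon]$.

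If $w_t$ is positive somewhere, it has a positive maximum at some $x_t\in\Sigma_t$. There $0\ge\Delta w_t=f(u_t)-f(u)$, so $x_t$ lies in the compact set $\{u\ge\epsilon\}$. Hence $w_t\le0$ for large $t$. The number
\[
t_0=\inf\{t: w_s\le0\text{ for all }s\ge t\}
\]
is finite, because $u_t(0)\to0$ as $t\to-\infty$.

Each $w_t$ solves a linear equation with a locally bounded coefficient. So for $t\ge t_0$, the strong maximum principle and Hopf's lemma leave two alternatives: either $w_t\equiv0$, or $w_t<0$ in $\Sigma_t$ and $\nabla w_t\ne0$ on $T_t$. Take $t_n\uparrow t_0$ with $\sup w_{t_n}>0$. At a limit point of $x_{t_n}$ we have $w_{t_0}=0$ and $\nabla w_{t_0}=0$. Thus $w_{t_0}\equiv0$.

A positive decaying function cannot be symmetric in two different $T_t$. Hence the second alternative holds for $t>t_0$, and $\nabla u\neq0$ in $\Sigma_{t_0}$. By symmetry all critical points lie on $T_{t_0}$, so $t_0=0$. Since $\gamma$ was arbitrary, $u$ is radial and $0$ is its only critical point.
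\end{proof}

\subsection{Framework}
From here until the end of Section \ref{existence} we assume $\theta>0$. Then $h:(0,\infty)\to\R$ is an increasing bijection. Let $b$ be its zero, so that $F$ decreases on $[0,b]$ and increases on $[b,\infty)$. For $a\ge b$, let $u_a$ solve
\begin{equation}\label{ode}
u''+(N-1)\coth\rho\,u'+f(u)=0,\qquad u(0)=a,\quad u'(0)=0,
\end{equation}
on the maximal interval $[0,R_a)$ on which it is positive. On compact subintervals, $u_a$ depends continuously in $C^1$ on $(a,\la,p)$.

The energy $E_a=\frac12(u_a')^2+F(u_a)$ satisfies $E_a'=-(N-1)\coth\rho\,(u_a')^2$. Hence $u_a\le a$ and $(u_a')^2\le2(F(a)-F(b))$. In particular $u_a(R_a)=0$ if $R_a<\infty$. The function $y_a=-u_a'/u_a$ solves
\begin{equation}\label{ric}
y_a'=y_a^2-(N-1)\coth\rho\,y_a+h(u_a).
\end{equation}
We define three subsets of $[b,\infty)$:
\begin{gather*}
\cP=\{a:E_a(\rho)<0\text{ for some }\rho<R_a\},\qquad \cC=\{a:R_a<\infty\},\\
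\cS=\{a:R_a=\infty,\ u_a(\rho)\to0\text{ as }\rho\to\infty\}.
\end{gather*}

\begin{Lem}\label{shoot}
\begin{itemize}
\item[(a)] The sets $\cP,\cC,\cS$ partition $[b,\infty)$, and $b\in\cP$. For $a\in\cP$ we have $\inf u_a>0$, locally uniformly in $a$. For $a\notin\cP$ we have $u_a'<0$ on $(0,R_a)$.
\item[(b)] The conditions $a\in\cP$ and $a\in\cC$ are open, and the condition $a\in\cS$ is closed, in the set of triples $(a,\la,p)$ with $a\ge b$. In particular, between a point of $\cP$ and a point of $\cC$ there is a point of $\cS$.
\item[(c)] If $a\in\cS$, then $y_a\to\infty$ and $u_a+|u_a'|=O(e^{-k\rho})$ for every $k$.
\end{itemize}
\end{Lem}

\begin{proof}
We drop the index $a$.

(a) We have $b\in\cP$ since $F(b)<0$. If $E(\rho_0)<0$, then $F(u)\le E(\rho_0)<0$ beyond $\rho_0$. This keeps $u$ away from zero, locally uniformly in $a$, so $a\notin\cC\cup\cS$.

Let $a\notin\cP$. Then $a>b$ and $u''(0)<0$. At a first positive zero of $u'$ we would have $u''\ge0$, hence $u\le b$ and $E=F(u)<0$. So $u'<0$. If $R=\infty$, then $u$ decreases to some $\ell\ge0$. Since $E$ converges, $u'\to0$. Then $u''\to-f(\ell)$, so $f(\ell)=0$. Also $F(\ell)\ge0$. Thus $\ell=0$ and $a\in\cS$.

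(b) Openness of $\cP$ is clear. Let $a\in\cC$. Since $u''$ is bounded, $u'(R)$ exists. Suppose it is zero. Then near $R$,
\[
u'(\rho)^2=2|F(u(\rho))|+2(N-1)\int_\rho^R\coth t\,u'(t)^2\,dt,
\]
and $|F(u)|$ is decreasing. Taking the supremum over $[\rho,R]$ gives $(u')^2\le4|F(u)|\lesssim u^2|\ln u|$ near $R$. Then $\sqrt{|\ln u|}$ is Lipschitz up to $R$, which is absurd. So $u'(R)<0$.

For nearby parameters, the solution is therefore arbitrarily small at a suitable point just before $R$, with slope at most $u'(R)/2$. Its second derivative is uniformly bounded from there on, so it reaches zero. Hence $\cC$ is open, and the remaining assertions follow from (a).

(c) Given $k>0$, we have $h(u)\le-k^2-1$ for large $\rho$. In that range \eqref{ric} gives $y'\le-1$ whenever $0<y\le k$. As $y$ stays positive, $y>k$ there. Thus $y\to\infty$, and $u$ and $f(u)$ decay faster than any exponential. By \eqref{ode}, $\sinh^{N-1}\rho\,u'$ converges faster than any exponential. Its limit is zero, since otherwise $u\gtrsim e^{-(N-1)\rho}$.
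\end{proof}

By Lemmas \ref{reg}--\ref{shoot}, \emph{the positive energy solutions are, up to isometries, exactly the functions $u_a$ with $a\in\cS$}. They are smooth and belong to $H^1(\bn)$.

\section{The threshold $\la_*$ and its estimation}\label{threshold}

\subsection{A comparison principle}
Call a smooth positive radial function $\phi$ on $\bn$ \emph{admissible} if $y_\phi:=-\phi'/\phi$ is positive for $\rho>0$ and tends to $\infty$ as $\rho\to\infty$. For such $\phi$ put
\begin{equation}\label{kphi}
k_\phi=-\frac{\Delta\phi}{\phi}=y_\phi'+(N-1)\coth\rho\,y_\phi-y_\phi^2 .
\end{equation}

\begin{Lem}\label{comparison}
Let $\phi$ be admissible, and define $\eta>0$ by $h(\eta)=k_\phi$. If $\eta/\phi$ is strictly decreasing, then $\cC\ne\emptyset$.
\end{Lem}

\begin{proof}
Suppose that $R_a=\infty$ for all $a\ge b$. Put
\[
\delta_a=y_a-y_\phi,\qquad\sigma_a=\ln\frac{u_a}{\eta},\qquad W_a=-\sinh^{N-1}\rho\;u_a\phi\,\delta_a .
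\]
Thus $W_a=\sinh^{N-1}\rho\,(u_a'\phi-u_a\phi')$ and $W_a(0)=0$. Moreover
\begin{equation}\label{wr}
W_a'=-\sinh^{N-1}\rho\;u_a\phi\,\big(h(u_a)-h(\eta)\big),\qquad
\sigma_a'=-\delta_a-\Big(\ln\frac\eta\phi\Big)'\ge-\delta_a .
\end{equation}
In particular $W_a'$ has the sign of $-\sigma_a$. The set
\[
\cM=\{a\ge b:\delta_a\le0\text{ on }[0,\infty)\}
\]
is closed, and it contains $b$ because $u_b\equiv b$. We show that it is bounded and open in $[b,\infty)$, which is a contradiction.

\medskip\noindent
{\bf Step 1:} \emph{If $a\in\cM$, then $\sigma_a(0)<0$, $\sigma_a>0$ for large $\rho$, and $W_a>0$ on $(0,\infty)$.}

Here $W_a\ge0$ and $\sigma_a$ is strictly increasing. If $\sigma_a(0)\ge0$, then $W_a'<0$ on $(0,\infty)$, which is impossible. So $\sigma_a(0)<0$, that is, $a<\eta(0)$. In particular $\cM$ is bounded.

If $\sigma_a<0$ everywhere, then $W_a\ge W_a(1)>0$ on $[1,\infty)$. As $u_a$ and $u_a'$ are bounded, this gives $\phi-\phi'\gtrsim e^{-(N-1)\rho}$. Integrating over $[\rho,\infty)$ contradicts the fact that $\phi$ decays faster than any exponential. So $\sigma_a$ changes sign exactly once. The nonnegative function $W_a$ is thus first strictly increasing and then strictly decreasing. Hence it is positive on $(0,\infty)$.

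\medskip\noindent
{\bf Step 2:} \emph{$\cM$ is open.}

Let $a_0\in\cM$ and $L=2\theta+\al\eta(0)^\al$. Choose $\rho_1$ such that $\sigma_{a_0}(\rho_1)>0$ and
\[
2y_\phi-(N-1)\coth\rho\ge L+1\quad\text{on }[\rho_1,\infty).
\]
Let $a$ be close to $a_0$. Then $\sigma_a<0$ on a fixed interval $[0,\epsilon]$, so $W_a>0$ on $(0,\epsilon]$. By Step 1 and continuity, $W_a>0$ on $[\epsilon,\rho_1]$ and $\sigma_a(\rho_1)>0$.

Suppose that $a\notin\cM$, and drop the index $a$. Then $\delta$ has a first positive zero $\rho_2>\rho_1$, and $\sigma(\rho_2)>0$ by \eqref{wr}. Both $u$ and $\eta$ are at most $\eta(0)$, and $th'(t)=2\theta+\al t^\al$. Hence $h(u)-h(\eta)=q\sigma$ with $0<q(\rho)\le L$. By \eqref{ric} and \eqref{kphi},
\[
\delta'=q\sigma+\delta\big(\delta+2y_\phi-(N-1)\coth\rho\big).
\]
At points $\rho\ge\rho_2$ where $\delta\ge0$, this and \eqref{wr} give
\[
\delta'\ge q(\sigma+\delta)+\delta+\delta^2,\qquad(\sigma+\delta)'\ge q(\sigma+\delta).
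\]
So $\delta$ and $\sigma+\delta$ are positive just after $\rho_2$, and both increase as long as both are positive. Therefore $\delta>0$ and $\delta'\ge\delta^2$ on $(\rho_2,\infty)$. Then $\delta$ blows up at a finite radius, contradicting $R_a=\infty$.
\end{proof}

For admissible $\phi$ and $\rho>0$, set
\[
w_\phi=\frac1\al\Big(-\frac{k_\phi'}{y_\phi}-2\theta\Big).
\]
We define
\begin{equation}\label{minmax}
\la_*=\inf_\phi\ \sup_{\rho>0}\Big(k_\phi-w_\phi-\frac{2\theta}\al\ln w_\phi\Big),
\end{equation}
where the infimum is over all admissible $\phi$ with $w_\phi>0$.

\begin{Th}\label{halfline}
If $\la>\la_*$, then $\cC\neq\emptyset$ and $\cS\ne\emptyset$. If $\la<\la_*$, then $\cS=\emptyset$.
\end{Th}

\begin{proof}
Let $\la>\la_*$. Then some $\phi$ in \eqref{minmax} satisfies $k_\phi<h(w_\phi^{1/\al})$ for all $\rho>0$. With $\eta$ as in Lemma \ref{comparison}, this means $\eta^\al<w_\phi$. Hence
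\[
\Big(\ln\frac\eta\phi\Big)'=\frac{k_\phi'}{2\theta+\al\eta^\al}+y_\phi=\frac{\al y_\phi(\eta^\al-w_\phi)}{2\theta+\al\eta^\al}<0 .
\]
By Lemma \ref{comparison}, $\cC\ne\emptyset$. Since $b\in\cP$, also $\cS\ne\emptyset$.

Conversely, if $a\in\cS$, then $\phi=u_a$ is admissible by Lemma \ref{shoot}. It has $k_\phi=h(u_a)$ and $w_\phi=u_a^\al$. The expression in \eqref{minmax} is then identically $\la$, so $\la\ge\la_*$.
\end{proof}

\subsection{Upper bounds}

\begin{Lem}\label{upper}
For all $N$ and $p$,
\[
\la_*\le\frac{N^2}2+\Big(N-1+\frac{N\al}2\Big)\theta-\frac{2\theta}\al\ln\theta .
\]
For $(N,p)=(3,5)$, the upper bound in \eqref{bounds3} holds.
\end{Lem}

\begin{proof}
Take $\phi=e^{-\mu\cosh\rho}$ with $2\mu=N+(2+\al)\theta$. Then
\[
y_\phi=\mu\sinh\rho,\qquad k_\phi=N\mu\cosh\rho-\mu^2\sinh^2\rho,\qquad-k_\phi'/y_\phi=2\mu\cosh\rho-N.
\]
So $w_\phi\ge\theta$ and $k_\phi\le N\mu$, which gives the first bound.

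For $(N,p)=(3,5)$, take $\phi=\frac{\rho}{\sinh\rho}e^{-\mu\rho^2/2}$ with $\mu=\frac43\theta+\frac23\sqrt\theta$. Then
\[
y_\phi=\mu\rho+\coth\rho-\rho^{-1}\le(\mu+\tfrac13)\rho,\qquad k_\phi=1+3\mu-\mu^2\rho^2 .
\]
From $\mu(\mu-\frac43\theta)\ge\frac49\theta$ we get $-k_\phi'/y_\phi\ge2\mu^2/(\mu+\frac13)\ge\frac83\theta$, so $w_\phi\ge\theta/6$. Hence
\[
\la_*\le1+3\mu-\tfrac\theta6-\tfrac\theta2\ln\tfrac\theta6<1+2\sqrt\theta+5\theta-\tfrac\theta2\ln\theta.\qedhere
\]
\end{proof}

\subsection{Lower bounds}
We use a Pohozaev identity with a free multiplier, as Br\'ezis and Nirenberg \cite{BN} did for the three-dimensional ball. Let $u=u_a$ and $\xi\in C^3(0,\infty)$. Put $\zeta=\frac12((N-1)\xi\coth\rho-\xi')$ and
\[
J=\sinh^{N-1}\rho\,\Big(\frac\xi2(u')^2+\zeta uu'-\frac{\zeta'}2u^2+\xi F(u)\Big).
\]
It is checked in the Appendix that
\begin{equation}\label{poh}
J'=\sinh^{N-1}\rho\;u^2\Big(\xi'(\la-\theta+\theta\ln u^2)-\theta\zeta+\frac{2\xi'-\al\zeta}{\al+2}u^\al-\frac12\Delta\zeta\Big).
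\end{equation}
For $\xi=\sinh\rho$ we have $\zeta=\frac{N-2}2\cosh\rho$ and $\Delta\zeta=N\zeta$. With $\kappa=\frac{(N-2)\al-4}{2(\al+2)}$, the identity becomes
\begin{equation}\label{poh2}
\begin{gathered}
J'=\sinh^{N-1}\rho\,\cosh\rho\;u^2K(u),\\
K(t)=\la-\frac{N(N-2)}4-\frac{N\theta}2+\theta\ln t^2-\kappa t^\al .
\end{gathered}
\end{equation}

\begin{Lem}\label{lower}
If $p>2^\star-1$, then $\kappa>0$ and
\[
\la_*\ge\frac{N(N-2)}4+\frac{N\theta}2+\frac{2\theta}\al\Big(1-\ln\frac{2\theta}{\al\kappa}\Big).
\]
If $(N,p)=(3,5)$, then $\la_*\ge1-\frac\theta2\ln\theta+\frac\theta6$.
\end{Lem}

\begin{proof}
Let $\la>\la_*$, and take $a\in\cS$. For both multipliers used below, $\xi,\zeta,\zeta'$ are bounded near $0$ and grow at most exponentially. So $J(0^+)=J(\infty)=0$ by Lemma \ref{shoot}(c), and $J'\ge0$ somewhere. We shall use
\begin{equation}\label{elem}
\max_{t>0}(c_1\ln t-c_2t)=c_1\Big(\ln\frac{c_1}{c_2}-1\Big),\qquad c_1,c_2>0.
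\end{equation}
If $p>2^\star-1$, then \eqref{poh2} gives $\max K\ge0$. By \eqref{elem}, $\la$ satisfies the first bound.

Let $(N,p)=(3,5)$. Put $s=\sqrt\theta\rho$, and take $\xi(0)=0$, $\xi'=e^{-s^{3/2}}$. Then
\[
X:=\frac{\xi\coth\rho}{\xi'}-1\ge\int_0^1\big(e^{s^{3/2}(1-t^{3/2})}-1\big)\,dt\ge\frac35s^{3/2}.
\]
For $N=3$ we have $\Delta\zeta=2\xi'-\frac12\xi'''$ (see the Appendix). Hence \eqref{poh} and \eqref{elem} give
\begin{align*}
\frac{J'}{\xi'u^2\sinh^2\rho}
&=\la-1+\frac{\xi'''}{4\xi'}-\frac{3\theta}2-\theta X+\frac\theta2\ln u^4-\frac23Xu^4\\
&\le\la-1+\frac\theta2\ln\theta+\theta\Big(\frac{9s}{16}-\frac35s^{3/2}\Big)\\
&\qquad+\theta\Big(-\frac3{16\sqrt s}-\frac34\ln s\Big)+\theta\Big(\frac12\ln\frac54-2\Big).
\end{align*}
The first bracket is at most $\frac{75}{1024}<0.08$. The second is at most $\frac32(\ln8-1)<1.62$. The third is less than $-1.88$. Their sum is less than $-\frac16$, so $\la\ge1-\frac\theta2\ln\theta+\frac\theta6$. In both cases we let $\la\downarrow\la_*$.
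\end{proof}

\section{$\theta>0$: Existence and multiplicity of positive solutions}\label{existence}

It remains to understand $u_a$ for large $a$. With $\epsilon=a^{-\al/2}$, the function $\tilde u_a(s)=a^{-1}u_a(\epsilon s)\in(0,1]$ solves
\[
\tilde u''+(N-1)\epsilon\coth(\epsilon s)\,\tilde u'+\tilde u^p+a^{-\al}\big(\la+\theta\ln(a^2\tilde u^2)\big)\tilde u=0 .
\]
Let $a\to\infty$ with $\la$ bounded. Then the last term tends to zero uniformly, and $\tilde u_a'$ stays bounded by the energy estimate. Therefore
\begin{equation}\label{blowup}
\tilde u_a\to U_1\quad\text{in $C^1$ on compact subsets of the positivity interval of }U_1 .
\end{equation}

\subsection{The sub-critical case: $1<p<2^\star-1$}

\begin{Lem}\label{sub}
Let $p<2^\star-1$. For every $\la$, all large $a$ belong to $\cC$. In particular $\la_*=-\infty$.
\end{Lem}

\begin{proof}
By (K3), $U_1$ has a first zero $s_0$, with $U_1'(s_0)<0$. The functions $\tilde u_a''$ are uniformly bounded on the part of $[s_0/2,s_0+1]$ where they are defined. By \eqref{blowup} and the argument of Lemma \ref{shoot}(b), $\tilde u_a$ reaches zero when $a$ is large. Thus $\cS\ne\emptyset$ for every $\la$, and Theorem \ref{halfline} applies.
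\end{proof}

\subsection{The critical case: $p=2^\star-1$}
For $N\ge4$ we have $\la_*=-\infty$ by (K2). In dimension three, concentrated solutions cannot decay.

\begin{Lem}\label{three}
Let $(N,p)=(3,5)$, and let $I\subset\R$ be bounded. There is $\bar a$ such that $[\bar a,\infty)\subset\cP$ for all $\la\in I$.
\end{Lem}

\begin{proof}
Constants below depend only on $\theta$ and $I$. Let $a$ be large and $u=u_a$.

\medskip\noindent
{\bf Step 1:} \emph{Comparison with the bubble up to $\rho_1=a^{-1/2}$.}

Put $s=a^2\rho$ and $Z(s)=a\,u(\rho)\sinh\rho$. Then $Z(0)=0$, $Z'(0)=1$ and
\[
Z''+\Big(\frac\rho{\sinh\rho}\Big)^4\frac{Z^5}{s^4}+a^{-4}(\la-1+\theta\ln u^2)Z=0 .
\]
The function $Z_0=s(1+s^2/3)^{-1/2}\approx s/(1+s)$ solves $Z_0''+s^{-4}Z_0^5=0$ with the same initial data. Let $D=Z-Z_0$. Let $[0,s_1]$ be the largest such subinterval of $[0,a^{3/2}]$ on which $|D|\le Z_0/2$.

On this interval $u\approx a/(1+s)$, so $|\ln u|\lesssim\ln a$. Also $|(\rho/\sinh\rho)^4-1|\lesssim a^{-4}s^2$. Hence
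\[
|D''|\lesssim(1+s)^{-4}|D|+a^{-4}\ln a .
\]
Since $D(0)=D'(0)=0$,
\[
\frac{|D(s)|}s\le\int_0^s|D''|\lesssim a^{-4}s\ln a+\int_0^s\frac{t}{(1+t)^4}\,\frac{|D(t)|}t\,dt .
\]
Gronwall's inequality gives $|D|\lesssim a^{-4}s^2\ln a\lesssim a^{-1}(\ln a)Z_0$ on $[0,s_1]$. So $s_1=a^{3/2}$ for large $a$. Consequently $R_a>\rho_1$, and
\[
u\sinh\rho\lesssim a^{-1}\ \text{ on }[0,\rho_1],\qquad u\sinh\rho\gtrsim a^{-1}\ \text{ on }[\rho_1/2,\rho_1].
\]

\medskip\noindent
{\bf Step 2:} \emph{The Pohozaev function becomes negative.}

We use \eqref{poh2}, where now $\kappa=0$. By Step 1, $K(u)\le C-2\theta\ln(a\rho)$ on $(0,\rho_1]$. In particular $K(u)\le-1$ on $[\rho_1/2,\rho_1]$. Thus, for large $a$,
\[
J(\rho_1)\le Ca^{-2}\int_0^\infty\big(C-2\theta\ln(a\rho)\big)^+d\rho-ca^{-5/2}\le C'a^{-3}-ca^{-5/2}<0 .
\]
Suppose that $a\notin\cP$. Then $u$ is decreasing, so $K(u)<0$ and $J\le J(\rho_1)<0$ on $[\rho_1,R_a)$. But $J(\infty)=0$ if $a\in\cS$, while $J(R_a)=\frac12\sinh^3R_a\,u'(R_a)^2\ge0$ if $a\in\cC$. This is a contradiction.
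\end{proof}

\subsection{The super-critical case: $p>2^\star-1$}

\begin{Lem}\label{super}
Let $2^\star-1<p<p_{JL}$. Then $\min\cS$ stays bounded as $\la\downarrow\la_*$.
\end{Lem}

\begin{proof}
For $\la>\la_*$, let $A=A(\la)$ be the least element of $[b,\infty)\setminus\cP$. Since $A>b$ and $\cC$ is open, $A=\min\cS$.

For $a\in[b,A)$, the function $u_a-u_A$ is negative at $0$. By Lemma \ref{shoot}(a) it is positive for large $\rho$, locally uniformly in $a$. Its zeros are simple, by uniqueness for the initial value problem. The number of zeros is therefore locally constant in $a$. It equals one for $a=b$, hence for all $a\in[b,A)$.

Suppose that $A\to\infty$ along a sequence $\la\downarrow\la_*$. The sequence is bounded by Lemma \ref{lower}, so $A/2\ge b$ eventually. By \eqref{blowup} and (K3),
\[
A^{-1}(u_{A/2}-u_A)(A^{-\al/2}s)\to(U_{1/2}-U_1)(s)
\]
locally uniformly on $[0,\infty)$. The limit changes sign infinitely often, which is a contradiction.
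\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (a) follows from Theorem \ref{halfline} and the last paragraph of Section \ref{prelim}, and $\la_*<\infty$ by Lemma \ref{upper}. Part (b) follows from Lemma \ref{lower}, Lemma \ref{sub} and (K2).

For (c), let $\la_n\downarrow\la_*$, and let $a_n$ be the least element of $\cS$ for $\la=\la_n$. By Lemma \ref{three} or Lemma \ref{super}, a subsequence of $a_n$ converges. By Lemma \ref{shoot}(b), the limit belongs to $\cS$ for $\la=\la_*$.

For (d), the bounds \eqref{bounds3} are in Lemmas \ref{upper} and \ref{lower}. Let $\la>\la_*$. Theorem \ref{halfline} gives $a_1\in\cC$, and Lemma \ref{three} gives $a_2>a_1$ in $\cP$. So $\cS$ meets both $(b,a_1)$ and $(a_1,a_2)$.

For (e), keep $\la$, $a_1$ and $a_2$ fixed, and take $p<5$ close to $5$. By Lemma \ref{shoot}(b), we still have $b<a_1\in\cC$ and $a_2\in\cP$. Lemma \ref{sub} gives $a_3>a_2$ in $\cC$. So $\cS$ meets each of $(b,a_1)$, $(a_1,a_2)$ and $(a_2,a_3)$.
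\end{proof}

\section{$\theta<0$: Nonexistence results}\label{nonexistence}

In this section $\theta<0$. Then $h(t)$ and $G(t)$ tend to $+\infty$ both as $t\to0$ and as $|t|\to\infty$, so they are bounded below. We put
\[
g(t)=G(t)-h(t)=|\theta|-\tfrac\al{\al+2}|t|^\al .
\]

\subsection{A monotonicity formula}
Let $u$ be a solution, not necessarily radial or positive. For $m\ge0$, set
\[
v=u\sinh^{\frac{N-1}2}\rho,\qquad w=\rho^mv,\qquad Q=\la_1+\frac{(N-1)(N-3)}{4\sinh^2\rho}.
\]
Then \eqref{LSE} becomes
\begin{equation}\label{weq}
w_{\rho\rho}-\frac{2m}\rho w_\rho+\frac{\Delta_Sw}{\sinh^2\rho}+\Big(\frac{m(m+1)}{\rho^2}+h(u)-Q\Big)w=0 .
\end{equation}
Products such as $h(u)w$ and $G(u)w^2$ are zero where $u=0$. Define $M(\rho)=\int_Sv^2$, so that $\|u\|_2^2=\int_0^\infty M$, and
\[
\cE_m(\rho)=\int_S\Big[w_\rho^2-\frac{|\nabla_Sw|^2}{\sinh^2\rho}+\Big(\frac{m(m+1)}{\rho^2}+G(u)-Q\Big)w^2\Big].
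\]
We show in the Appendix that $\cE_m\in C^1(0,\infty)$ and
\begin{equation}\label{mono}
\begin{split}
\cE_m'=\int_S\Big[&\frac{4m}\rho w_\rho^2+2\coth\rho\frac{|\nabla_Sw|^2}{\sinh^2\rho}-\Big(\frac{2m(m+1)}{\rho^3}+Q'\Big)w^2\\
&+\Big(\frac{2m}\rho+(N-1)\coth\rho\Big)g(u)w^2\Big].
\end{split}
\end{equation}

\begin{Lem}\label{kato}
Let $u\not\equiv0$ be a decaying solution. There is $m>0$ such that $\cE_0+\frac m\rho M'>0$ for all large $\rho$.
\end{Lem}

\begin{proof}
Let $R=\sup\{\rho:M(\rho)>0\}\in(0,\infty]$. Whether $R$ is finite or not, the supremum of $|u|$ outside $B_r(0)$ tends to zero as $r\uparrow R$. So there is $\rho_1>0$ such that $M(\rho_1)>0$ and $g(u)\ge|\theta|/2$ for $\rho\ge\rho_1$.

Put $\Phi_m=\rho^2\cE_m-\rho\int_Sw^2$. In $\Phi_m'$ the terms containing $m(m+1)$ cancel. The angular term has the factor $2\rho(\rho\coth\rho-1)\ge0$. Using $2|ww_\rho|\le w^2+w_\rho^2$, we obtain on $[\rho_1,\infty)$
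\[
\Phi_m'\ge\rho\int_S\Big[(4m+1)w_\rho^2+\Big(m|\theta|+2\inf G-2Q-\rho Q'-\frac1\rho-1\Big)w^2\Big].
\]
The functions $Q$ and $\rho Q'$ are bounded on $[\rho_1,\infty)$. So $\Phi_m'\ge0$ there for all large $m$. On the other hand,
\[
\rho^{-2m-2}\Phi_m=\cE_0+\frac m\rho M'+\Big(\frac{2m^2+m}{\rho^2}-\frac1\rho\Big)M .
\]
Since $M(\rho_1)>0$, we have $\Phi_m(\rho_1)>0$ for large $m$. Fix such an $m$. Then $\Phi_m>0$ on $[\rho_1,\infty)$, and the claim follows for $\rho\ge\max\{\rho_1,2m^2+m\}$.
\end{proof}

\subsection{Solutions of arbitrary sign}

\begin{Lem}\label{notL2}
A decaying solution $u\in L^2(\bn)$ vanishes identically.
\end{Lem}

\begin{proof}
Suppose not. Since $M\ge0$ is integrable, $M'\le0$ at arbitrarily large radii. At these radii $\cE_0>0$, by Lemma \ref{kato}. By \eqref{mono}, $\cE_0'\ge0$ for large $\rho$, because $g(u)\to|\theta|$ and $Q'\to0$. Hence $\cE_0\ge c_0>0$ for large $\rho$.

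By \eqref{weq} with $m=0$,
\[
\frac12M''=\int_S\Big[v_\rho^2+\frac{|\nabla_Sv|^2}{\sinh^2\rho}-(h(u)-Q)v^2\Big]\ge\cE_0-\int_S\big(h(u)+G(u)-2Q\big)v^2 .
\]
The inequality $-t\ln t\le\rho t+e^{-\rho}$, valid for $t\geq0$, gives
\[
-v^2\ln u^2=(N-1)v^2\ln\sinh\rho-v^2\ln v^2\le N\rho v^2+e^{-\rho}.
\]
As $u$ is bounded, it follows that $M''+C\rho M\ge c_0$ for large $\rho$. Multiply this by $\chi(\rho/R)$, where $0\le\chi\in C_c^\infty(1,2)$ is not identically zero, and integrate by parts. This gives $\int_R^{2R}M\gtrsim1$ for all large $R$, contradicting the integrability of $M$.
\end{proof}

For positive solutions, the next lemma is part of the proof of \cite[Theorem 1.3]{GJK}.

\begin{Lem}\label{inL2}
Every energy solution belongs to $L^2(\bn)$.
\end{Lem}

\begin{proof}
In the ball model, let $\Psi=\big(\frac{1-|x|^2}{|x-e|^2}\big)^{\frac{N-1}2}$ with $|e|=1$. Then $-\Delta\Psi=\la_1\Psi$. For locally Lipschitz $\psi$ and $\varphi$, with $\varphi$ compactly supported, integration by parts gives
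\begin{equation}\label{gsr}
\int_{\bn}\big(\langle\nabla\psi,\nabla\varphi\rangle-\la_1\psi\varphi\big)=\int_{\bn}\Psi^2\Big\langle\nabla\frac\psi\Psi,\nabla\frac\varphi\Psi\Big\rangle .
\end{equation}
Take $\psi_n\in C_c^\infty(\bn)$ converging to $u$ in $\mathcal H^1$ and almost everywhere. By \eqref{gsr}, $\Psi\nabla(\psi_n/\Psi)$ is bounded in $L^2$. Hence $\Psi\nabla(u/\Psi)\in L^2$. Put
\[
\varphi_n=\max\{-|\psi_n|,\min\{u,|\psi_n|\}\}.
\]
These functions are Lipschitz and compactly supported. They satisfy $0\le u\varphi_n\le u^2$ and $\varphi_n\to u$ almost everywhere. Also $|\nabla(\varphi_n/\Psi)|\le|\nabla(u/\Psi)|+|\nabla(\psi_n/\Psi)|$. Testing \eqref{LSE} with $\varphi_n$ and using \eqref{gsr}, we get
\[
\sup_n\int_{\bn}(h(u)-\la_1)u\varphi_n<\infty .
\]
By Lemma \ref{reg}, $h(u)-\la_1\ge1$ outside some ball. On that ball the integrands are uniformly bounded. Fatou's lemma gives $u\in L^2(\bn)$.
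\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}(a)]
The non-existence statements follow from Lemmas \ref{reg}, \ref{notL2} and \ref{inL2}.

For the last statement, let $a>0$ be so small that $F$ is strictly increasing on $[0,2a]$. Continue a solution of \eqref{ode} through its zeros by Peano's theorem. Since $\frac12(u')^2+F(u)$ is nonincreasing, this solution is global and $|u|\le a$. It is radial, so \eqref{mono} gives $\cE_0'\le CM$ on $[1,\infty)$, with $C=C(N,\theta)$.

Suppose that $G(u)-Q\ge L>0$ for all large $\rho$. Then $\cE_0\ge LM$ there, so $M\lesssim e^{C\rho/L}$, that is,
\[
u^2\lesssim e^{-(N-1-C/L)\rho}.
\]
For small $a$ we may take $L>C/(N-1)$, so $u$ is decaying. But then $L$ may be taken arbitrarily large. Hence $u\in L^q(\bn)$ for every $q>2$.
\end{proof}

\subsection{Positive solutions with no condition at infinity}

\begin{proof}[\bf Proof of Theorem \ref{main2}(b)]
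Let $u$ be a positive solution and $x_0\in\bn$. Let $\Lambda$ be the first Dirichlet eigenvalue of $B_1(x_0)$, which does not depend on $x_0$. Let $\varphi>0$ be a corresponding eigenfunction; it is maximal at $x_0$. Choose $\epsilon_0>0$ such that $h>\Lambda$ on $(0,\epsilon_0)$.

The quotient $u/\varphi$ attains its minimum $t$ at some $x_1\in B_1(x_0)$. There $\Delta(u-t\varphi)\ge0$, which means $h(u(x_1))\le\Lambda$. Hence
\[
u(x_0)\ge t\varphi(x_0)\ge t\varphi(x_1)=u(x_1)\ge\epsilon_0 .
\]
So $\ell:=\inf u>0$.

We now argue as in the Omori-Yau maximum principle. For $\epsilon>0$, the function $u+\epsilon\ln\cosh\rho$ has a minimum point $x_\epsilon$, and $u(x_\epsilon)\to\ell$ as $\epsilon\to0$. Since $\Delta\ln\cosh\rho\le N$, we have $f(u(x_\epsilon))=-\Delta u(x_\epsilon)\le N\epsilon$. Therefore $h(\ell)\le0$.

Conversely, if $h$ takes a nonpositive value on $(0,\infty)$, then it has a positive zero, which is a constant solution. So a positive solution exists if and only if
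\[
\min_{t>0}h(t)=\la-\frac{2|\theta|}\al\Big(\ln\frac{2|\theta|}\al-1\Big)\le0 .\qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of \eqref{poh}]
Write $\omega=\sinh^{N-1}\rho$, so that $(\omega\xi)'=2\omega(\xi'+\zeta)$. By \eqref{ode},
\begin{align*}
\big(\tfrac12\omega\xi(u')^2\big)'&=\omega\big(-\zeta(u')^2-\xi f(u)u'\big),\\
(\omega\zeta uu')'&=\omega\big(\zeta'uu'+\zeta(u')^2-\zeta uf(u)\big),\\
\big(-\tfrac12\omega\zeta'u^2\big)'&=\omega\big(-\tfrac12u^2\Delta\zeta-\zeta'uu'\big),\\
(\omega\xi F(u))'&=\omega\big(2(\xi'+\zeta)F(u)+\xi f(u)u'\big).
\end{align*}
The sum is $\omega u^2\big(\xi'G(u)-\zeta(h(u)-G(u))-\frac12\Delta\zeta\big)$. By \eqref{hG}, this is \eqref{poh}.

For $N=3$, put $c=\coth\rho$. Then $\zeta=c\xi-\frac12\xi'$, $c'+c^2=1$ and $c''+2cc'=0$. Hence
\[
\Delta\zeta=\zeta''+2c\zeta'=(c''+2cc')\xi+2(c'+c^2)\xi'-\tfrac12\xi'''=2\xi'-\tfrac12\xi'''.\qedhere
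\]
\end{proof}

\begin{proof}[\bf Proof of \eqref{mono}]
Write $w=\tau u$ with $\tau=\rho^m\sinh^{\frac{N-1}2}\rho$. Then $G(u)w^2=2\tau^2F(u)$ is of class $C^1$, also across the nodal set, and
\[
\partial_\rho\big(G(u)w^2\big)=4\tau\tau'F(u)+2\tau^2f(u)u_\rho=2h(u)ww_\rho+\frac{2\tau'}\tau g(u)w^2 .
\]
Here $\frac{2\tau'}\tau=\frac{2m}\rho+(N-1)\coth\rho$. Since $u\in C^2$, we may differentiate $\cE_m$ under the integral sign and use
\[
-\int_S\langle\nabla_Sw,\nabla_Sw_\rho\rangle=\int_Sw_\rho\Delta_Sw .
\]
The terms with a factor $w_\rho$ add up to
\[
2w_\rho\Big[w_{\rho\rho}+\frac{\Delta_Sw}{\sinh^2\rho}+\Big(\frac{m(m+1)}{\rho^2}+h(u)-Q\Big)w\Big],
\]
which equals $\frac{4m}\rho w_\rho^2$ by \eqref{weq}. The remaining terms are those displayed in \eqref{mono}.
\end{proof}

\end{document}
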